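\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\st}{\operatorname{st}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dn}{{\downarrow}}

\begin{document}
\title[Listing unions, Horn models, and signatures]{Fast Algorithms for Listing Unions of Sets, Horn Models, and CNF Signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $m$ subsets of $\{1,\dots,n\}$, we show how to list all of their unions with worst-case delay $O(n^2)$, after $O(nm)$ preprocessing. The delay does not depend on $m$, which can be exponential in $n$. This settles a question of Capelli and Strozecki. The best previous worst-case delay was $O(nm)$.

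We also remove the dependence on $m$ when a closure system is given by rules, listing the models of any Horn formula in $n$ variables with delay $O(n^4)$.

Finally, we list the signatures of an arbitrary CNF formula, finding the first $t$ in time $O(mn\,t^{\log_2 3})$. The previous algorithm had an exponent quadratic in the clause width.

All three algorithms are deterministic, and adapt Kuszmaul's dynamic program over one-letter deletions of permutations. Their space usage grows with the number of solutions.
\end{abstract}
\maketitle

\section{Introduction}

Families of sets closed under union or intersection are among the basic objects of algorithmic enumeration. Given a list $G$ of $m$ subsets of $[n]=\{1,\dots,n\}$, let $L(G)$ be the family of all unions of members of $G$, including the empty union. For example, if $G=(12,23,3)$, then $L(G)=\{\emptyset,3,12,23,123\}$. Up to complementation, such families are the closed itemsets of a database with $m$ transactions and $n$ items, and the concept lattices of formal concept analysis.

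In these settings $m$ is often far larger than $n$. One would therefore like \emph{strong polynomial delay}: after polynomial-time preprocessing, the time between consecutive outputs should be polynomial in $n$ alone.

\begin{center}
\textbf{Union Listing Problem (ULP):} Given $G$, list $L(G)$ without repetition.
\end{center}

Mary and Strozecki solved ULP with delay $O(nm)$, and suggested that a dependence on $m$ is unavoidable \cite{MS}. Their evidence was a reduction from listing the models of a monotone DNF formula. Capelli and Strozecki later solved that special case with delay $O(n^2)$ and exponential space. For general unions they state a bound of $O(n)$ on the \emph{average} delay, and explicitly leave strong polynomial delay open \cite[Theorem 15 and the discussion after it]{CS}. The standard algorithms for concept lattices also have a cost per concept that grows with $m$ \cite{NR,FH}.

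The other common description of an intersection-closed family is a list of rules.

\begin{center}
\textbf{Horn Listing Problem (HLP):} Given a Horn formula with $m$ clauses and $n$ variables, list its models.
\end{center}

HLP has polynomial delay \cite{CH}, even if the models must appear in order of size \cite{COS}. These delays again depend on $m$.

A third problem generalizes ULP in a different direction. The \emph{signature} of a truth assignment, with respect to a CNF formula, is the set of clauses it satisfies. The signatures of a monotone formula are the unions of a family of sets.

\begin{center}
\textbf{Signature Listing Problem (SLP):} Given a CNF formula with $m$ clauses and $n$ variables, list its signatures.
\end{center}

Recognizing a single signature is NP-hard. Nevertheless, B\'erczi, Boros, \v{C}epek, Elbassioni, Ku\v{c}era, and Makino listed the $K$ signatures of a formula of width $d$ in time $O(dm^2nK^{\binom d2})$ \cite{BB}. They formulate SLP for all CNF formulas, but their algorithms are polynomial only for bounded width or for classes with tractable satisfiability. Recent accounts report the same two cases \cite{CDOV,DJM}.

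Our approach comes from permutation patterns. Kuszmaul \cite{Kus} builds the permutations avoiding a set $\Pi$ of patterns, and counts $\Pi$-hits in all permutations, at a cost per permutation that does not depend on $|\Pi|$. He never searches a permutation for a pattern. Instead he deletes a letter, standardizes, and reads off information already stored for the result. For counting, he refines the count according to how many of the largest letters a hit uses.

We treat the input sets as patterns. The obstacle is that standardization, which is trivial for permutations, becomes the whole difficulty. Deleting an element from a union can force out other elements, and finding them seems to require a pass through $G$. We show that the table of deletions and the hit counts can be computed from each other, one coordinate at a time.

This solves ULP with delay $O(n^2)$ (Theorem~\ref{thmdelay}). A related table solves HLP with delay $O(n^4)$ (Theorem~\ref{thmhorn}). Running the counting recurrence backwards solves SLP in incremental polynomial time for every width, with total time $O(mnK^{1.585})$ (Theorem~\ref{thmsig}). This improves on \cite{BB} already for $d=3$.

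Several ingredients have other precedents. Testing a candidate through its one-element deletions also underlies the Apriori algorithm \cite{AS}. On a lattice that has already been built, Proposition~\ref{proprec} is a form of the fast zeta transform of Bj\"orklund et al.\ \cite{BH}; our contribution is to build the lattice at comparable cost. For SLP, a polynomial total time can also be deduced from Chakrabarty and Huang's reconstruction of coverage functions \cite{ChH}, although we have not seen this noted. Our exponent comes from a different argument.

Section~\ref{secdef} fixes notation. Section~\ref{sectotal} builds $L(G)$ in time $O(n^2)$ per union, and Section~\ref{secdelay} turns this into a worst-case delay. Sections~\ref{sechorn} and~\ref{secsig} treat HLP and SLP. Section~\ref{secconc} gives open questions and extends our result on unions to all Boolean closure operations.

\section{Preliminary Definitions}\label{secdef}

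We work on a unit-cost RAM whose registers hold counters and addresses. Sets are stored as arrays, and we use no bit-parallelism. Charging for each bit of an address would multiply our delays for ULP and HLP by $O(n)$, once duplicates are removed from the input. The delay includes the time from the last output to termination.

Fix a list $G$ of $m\ge1$ subsets of $[n]$, called \emph{generators}, with repetitions allowed. Write $L=L(G)$. The following terms are chosen to match those of \cite{Kus}.

\begin{defn}
A \emph{hit} in a set $y\subseteq[n]$ is a generator contained in $y$. The \emph{standardization} $\st(y)$ is the union of the hits in $y$.
\end{defn}

Thus $\st(y)\in L$, the sets $y$ and $\st(y)$ have the same hits, and $y\in L$ exactly when $\st(y)=y$.

\begin{defn}
For $x\in L$ and $i\in[n]$, let $x\dn_i=\st(x\setminus\{i\})$. We say $i$ is \emph{clean} for $x$ if $i\in x$ and $x\dn_i\cap[i-1]=x\cap[i-1]$.
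\end{defn}

The hits in $x\dn_i$ are exactly the hits in $x$ that omit $i$.

\begin{ex}\label{exmain}
Let $G=(12,23,3)$ and $x=123$. Then $x\dn_1=23$, $x\dn_2=3$, and $x\dn_3=12$. The elements $1$ and $3$ are clean for $x$. The element $2$ is not, since deleting it forces out $1$.
\end{ex}

\begin{defn}
The \emph{deletion table} of $G$ has one record for each $x\in L$. The record holds the numbers $|x\cap[i]|$ for $0\le i\le n$, and pointers to the records of $x\dn_1,\dots,x\dn_n$. In addition, each generator has a pointer to its own record.
\end{defn}

Since $x\dn_i\subseteq x$, the stored numbers tell us in constant time whether $i$ is clean for $x$.

\section{ULP in time polynomial per union}\label{sectotal}

In this section we show that a deletion table lets us count hits quickly, and that hit counts let us extend the table by one coordinate.

Give each generator an integer weight. For $x\in L$, let $P_i(x)$ be the total weight of the hits $g$ in $x$ with $g\cap[i]=x\cap[i]$. Then $P_0(x)$ is the weight of all hits in $x$, and $P_n(x)$ is the weight of the generators equal to $x$. The next proposition is the analogue of Kuszmaul's counting recurrence.

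\begin{prop}\label{proprec}
For $x\in L$ and $i\in[n]$,
\[
P_{i-1}(x)=
\begin{cases}
P_i(x)+P_i(x\dn_i)&\text{if $i$ is clean for $x$,}\\
P_i(x)&\text{otherwise.}
\end{cases}
\]
\end{prop}
\begin{proof}
Consider the hits counted by $P_{i-1}(x)$ but not by $P_i(x)$. If $i\notin x$, there are none. If $i\in x$, they are the hits $g$ in $y=x\dn_i$ satisfying $g\cap[i-1]=x\cap[i-1]$. Since $g\subseteq y\subseteq x$, such a hit can exist only when $i$ is clean. When $i$ is clean, the condition on $g$ is equivalent to $g\cap[i]=y\cap[i]$, because neither set contains $i$. These are the hits counted by $P_i(y)$.
\end{proof}

\begin{ex}
With unit weights in Example~\ref{exmain}, we have $P_3(123)=0$, then $P_2(123)=P_3(12)=1$, then $P_1(123)=1$, and finally $P_0(123)=1+P_1(23)=3$.
\end{ex}

Given the deletion table, one pass through the generators computes $P_n$. The proposition then gives $P_{n-1},\dots,P_0$ on all of $L$. We call this computation a \emph{sweep}. For weights in $\{0,1\}$ it takes time $O(n|L|+m)$.

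Let $G_j$ be the list of traces $g\cap[j]$ for $g\in G$, and let $L_j=L(G_j)$. Fix $j<n$ and put $e=j+1$. Color a member of $G_j$ \emph{red} if the generator it came from contains $e$, and \emph{blue} otherwise. For $x\in L_j$, let $x^-$ be the union of the blue hits in $x$. Let $x^+$ be $x\cup\{e\}$ if $x$ has a red hit, and $x$ if it does not. Below, unprimed operations refer to $G_j$ and primed operations to $G_{j+1}$.

\begin{prop}\label{propext}
Let $y\subseteq[j]$ and $x=\st(y)$. Then
\begin{equation}\label{eqst}
\st'(y)=x^-\qquad\text{and}\qquad \st'(y\cup\{e\})=x^+.
\end{equation}
Consequently, $L_{j+1}$ consists of
\begin{enumerate}
\item the sets $z=x$, where $x\in L_j$ and $x^-=x$; and
\item the sets $z=x\cup\{e\}$, where $x\in L_j$ has a red hit.
\end{enumerate}
For $i\le j$, we have $z\dn'_i=(x\dn_i)^-$ in case (1) and $z\dn'_i=(x\dn_i)^+$ in case (2). In both cases $z\dn'_e=x^-$.
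\end{prop}
\begin{proof}
The sets $y$ and $x$ have the same hits from $G_j$. The members of $G_{j+1}$ inside $y$ are the blue ones among these hits. The members of $G_{j+1}$ inside $y\cup\{e\}$ are all of these hits, with $e$ added to the red ones. Taking unions proves \eqref{eqst}. The family $L_{j+1}$ is the set of fixed points of $\st'$, which gives (1) and (2). The deletion formulas are \eqref{eqst} applied to $y=x\setminus\{i\}$ and to $y=x$.
\end{proof}

In particular, $x\mapsto x^+$ is an injection from $L_j$ to $L_{j+1}$, and
\begin{equation}\label{eqgrowth}
|L_j|\le|L_{j+1}|\le2|L_j|.
\end{equation}

\begin{thm}\label{thmtable}
The deletion table of $G_{j+1}$ can be computed from that of $G_j$ in time $O(n|L_j|+m)$. Hence the deletion table of $G$ can be built in time $O(n^2|L|+nm)$ and space $O(n|L|+nm)$.
\end{thm}
\begin{proof}
Two sweeps give the number of red hits and the number $b(x)$ of blue hits in every $x\in L_j$. The red counts determine each $x^+$.

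To find each $x^-$, bucket-sort $L_j$ by size and process smaller sets first. An element $i\in x$ belongs to a blue hit in $x$ exactly when $b(x\dn_i)<b(x)$. If this holds for all $i\in x$, then $x^-=x$. Otherwise, choose $i\in x$ with $b(x\dn_i)=b(x)$. The sets $x$ and $x\dn_i$ then have the same blue hits, so $x^-=(x\dn_i)^-$, which we have already found. Thus a pointer to $x^-$ costs $O(n)$ time.

Now create the records of $L_{j+1}$ listed in Proposition~\ref{propext}, and link each $x\in L_j$ to the one or two records that extend it. By the same proposition, each entry of a new record takes constant time to fill in. Finally, redirect a generator pointing to $x$ to the new record of $x$ if it is blue, and of $x\cup\{e\}$ if it is red.

For the last claim, start from $L_0=\{\emptyset\}$, keep only two tables at a time, and use \eqref{eqgrowth}.
\end{proof}

\begin{rem}
The Hasse diagram of $L$ comes at no extra asymptotic cost, by a standard criterion (compare \cite{NR}). A member $y\subsetneq x$ is covered by $x$ exactly when $x\dn_i=y$ for every $i\in x\setminus y$. Equivalently, $y$ occurs $|x|-|y|$ times among the pointers of $x$. One more sweep counts the hits in every $x$. So the concept lattice of an $m\times n$ table, with all edges and supports, takes time $O(n^2|L|+nm)$.
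\end{rem}

\section{From total time to worst-case delay}\label{secdelay}

The algorithm of Theorem~\ref{thmtable} may run for exponential time before it reaches $L_n$. In this section we extract members of $L$ from the intermediate tables. We use the following standard buffering argument (see \cite{CSinc}).

\begin{lem}\label{lemqueue}
Suppose an algorithm finds distinct subsets of $[n]$ in batches $0,\dots,r$ and then halts. Let $N_a$ be the number found in batches $0,\dots,a$. Suppose we know numbers $T$ and $D\ge n$ such that batch $0$ ends by time $T$, and batch $a+1$ ends by time $T+DN_a$ for each $a<r$. Then the sets can be listed, in the same order, with preprocessing $O(T)$ and delay $O(D)$.
\end{lem}
\begin{proof}
Simulate the algorithm and put its results in a queue. Release the $t$-th set at simulated time $T+D(t-1)$, idling if the algorithm has halted. If $t\le N_0$, this set is available. Otherwise $N_a<t\le N_{a+1}$ for some $a$, and the set was found by time $T+DN_a\le T+D(t-1)$. The simulation ends by time $T+DN_r$, which is $D$ steps after the last release.
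\end{proof}

\begin{defn}
The \emph{lift} of $x\in L_j$ is the union of all $g\in G$ with $g\cap[j]\subseteq x$.
\end{defn}

\begin{lem}\label{lemlift}
Lifting is an injection from $L_j$ to $L$, and is the identity for $j=n$. For $j<n$, the sets $x\in L_j$ and $x^+\in L_{j+1}$ have the same lift. Given the deletion table of $G_j$, all lifts can be computed in time $O(n^2|L_j|+nm)$.
\end{lem}
\begin{proof}
The lift of $x$ is a union of generators and has trace $x$ on $[j]$. This proves the first sentence. By \eqref{eqst}, the sets $x^+$ and $x\cup\{j+1\}$ have the same hits from $G_{j+1}$. So $g\cap[j+1]\subseteq x^+$ exactly when $g\cap[j]\subseteq x$, which proves the second. For the third, run one sweep for each $e>j$, giving weight $1$ to the generators containing $e$ and weight $0$ to the rest. Then $e$ lies in the lift of $x$ exactly when $P_0(x)>0$.
\end{proof}

Lifting at every level would give delay $O(n^3)$. We save a factor of $n$ by lifting only when the table has doubled.

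\begin{thm}\label{thmdelay}
ULP can be solved with preprocessing $O(nm)$, worst-case delay $O(n^2)$, and space $O(n|L|+nm)$.
\end{thm}
\begin{proof}
Build the tables of $G_0,\dots,G_n$ in turn, and designate checkpoints $j_0<\dots<j_r=n$ as follows. Let $j_0$ be the first $j$ such that $n|L_j|\ge m$ or $j=n$. Write $N_a=|L_{j_a}|$. If $j_a<n$, let $j_{a+1}$ be the first $j>j_a$ such that $|L_j|\ge2N_a$ or $j=n$.

Initially no record is marked. At each checkpoint, produce the lifts of the unmarked records as one batch, and mark those records. On passing to the next level, mark exactly the records $x^+$ with $x$ marked. By Lemma~\ref{lemlift}, the sets produced so far are always the lifts of the marked records, and none is produced twice. Thus $N_a$ sets have been produced after batch $a$, and all of $L$ after batch $r$.

Batch $0$ takes time $O(nm)$. Indeed, if $j_0=0$, its only set is the union of all the generators. If $j_0>0$, then \eqref{eqgrowth} gives $n|L_j|\le2m$ for every $j\le j_0$, and we apply Theorem~\ref{thmtable} and Lemma~\ref{lemlift}.

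Now let $a<r$. Then $m\le nN_a$, and $N_{a+1}\le4N_a$ by \eqref{eqgrowth}. Batch $a+1$ needs at most $n$ table extensions and one computation of lifts, so it takes time $O(n^2N_a)$. The sequence $N_0,\dots,N_a$ at least doubles at each step, so its sum is at most $2N_a$. Hence batch $a+1$ ends by time $O(nm+n^2N_a)$, and Lemma~\ref{lemqueue} applies.
\end{proof}

\begin{rem}
We have not used the average-delay bound of \cite{CS}. One might hope to get a worst-case bound from backtracking, by charging the generators still usable at a node to the solutions below that node. This charge fails. Take disjoint $r$-sets $X$ and $Y$, and let $G$ consist of all subsets of $Y$ together with the sets $Y\cup\{a\}$ for $a\in X$. A search that decides $X$ first reaches $2^r-1$ nodes, each with one solution and more than $2^r$ usable generators. Yet $|L|<2^{r+1}$.
\end{rem}

\section{HLP in time polynomial per model}\label{sechorn}

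We identify an assignment with its set of true variables. A Horn clause with a positive literal is an implication $A\to c$. To handle purely negative clauses, add an element $\bot$, replace the negative clause on $A$ by $A\to\bot$, and add $\bot\to i$ for every $i$. This creates one extra model, the full set, which we do not print. So we may assume the input consists of $m$ implications on $[n]$. Its models are called \emph{closed} sets, and $\cl(y)$ denotes the least closed set containing $y$. Put $x_0=\cl(\emptyset)$.

Kuszmaul's avoidance test has two parts. A pattern is compared only with the candidate equal to it, and every other non-avoider is exposed by one of its deletions. Here subsets of a model need not be models, so the deletions may be missing from our records. We instead compare each clause with one table entry per stage, and pass information between neighboring entries. The resulting procedure resembles coset enumeration \cite{TC}.

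The algorithm has stages $s=|x_0|+1,\dots,n$, and keeps a family of \emph{known} sets. A \emph{pair} $(x,e)$ consists of a known set $x$ and an element $e\notin x$. Each pair has an \emph{estimate} $V(x,e)$, initially $x\cup\{e\}$. At the start of stage $s$ we require the following.
\begin{enumerate}
\item[(I1)] The known sets are exactly the closed sets of size less than $s$.
\item[(I2)] Every pair satisfies $x\cup\{e\}\subseteq V(x,e)\subseteq\cl(x\cup\{e\})$. If $|V(x,e)|<s$, then $V(x,e)=\cl(x\cup\{e\})$, and the pair has a pointer to this known set.
\end{enumerate}
Both hold at the first stage, with $x_0$ the only known set. A pair is \emph{settled} if its estimate has size less than $s$. By the invariants, $(x,e)$ is settled exactly when $\cl(x\cup\{e\})$ is known. An estimate of size exactly $s$ is a \emph{candidate}.

\begin{defn}
For a known set $y$ and $a,b\in[n]$, the \emph{square} $(y;a,b)$ consists of those of
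\[
(y,a),\qquad(y,b),\qquad(\cl(y\cup\{a\}),b),\qquad(\cl(y\cup\{b\}),a)
\]
that are pairs.
\end{defn}

The pointers let us find the members of a square in constant time. In stage $s$ we run the following tests, without changing any estimate.

\smallskip
\noindent\textbf{Square test.} Consider every two pairs $p$ and $q=(x,e)$ in a common square such that $U=V(p)$ is a candidate. If $x\cup\{e\}\subseteq U$ and $V(q)\not\subseteq U$, reject $U$. Record an element of $V(q)\setminus U$ as a \emph{witness}.

\smallskip
\noindent\textbf{Clause test.} For each implication $A\to c$, start with $x=x_0$ and read the elements $e$ of $A$ in increasing order. If $e\in x$, continue. If $(x,e)$ is settled, replace $x$ by $V(x,e)$ and continue. Otherwise stop at $(x,e)$. If we stop at a pair whose estimate $U$ is a candidate with $A\subseteq U$ and $c\notin U$, reject $U$ with witness $c$.

\smallskip
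In both tests the witness lies in $\cl(U)\setminus U$, so a closed candidate is never rejected. The main point is the converse.

\begin{prop}\label{prophorn}
Assume \textup{(I1)} and \textup{(I2)}. A candidate that is not rejected is closed.
\end{prop}
\begin{proof}
Let $U=V(x,e)$ be such a candidate. For an ordering $u_1,\dots,u_s$ of $U$, put $z_k=\cl(\{u_1,\dots,u_k\})$. We have $z_0=x_0\subseteq x\subsetneq U$ and $z_s\supseteq U$. So there is a least index $i\ge1$ for which $z_i$ is not a proper subset of $U$. The sets $z_0,\dots,z_{i-1}$ are known, and $u_i\notin z_{i-1}$ because $z_i\ne z_{i-1}$. Call the pair $(z_{i-1},u_i)$ the \emph{exit} of the ordering.

Call the ordering \emph{good} if its exit has estimate $U$. For this it suffices that the estimate be contained in $U$. Indeed, an estimate properly contained in $U$ would equal $z_i$ by (I2), contrary to the choice of $i$.

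We claim that every ordering is good. An ordering that begins with the elements of $x$, followed by $e$, has exit $(x,e)$, since $\cl(x\cup\{e\})\supseteq U$. So one ordering is good. Now take any good ordering, with exit index $i$, and swap $a=u_k$ with $b=u_{k+1}$. Among $z_0,\dots,z_s$, only $z_k$ can change. There are three cases.
\begin{enumerate}
\item If $i<k$, the exit is unchanged.
\item If $i>k+1$, the new $z_k$ lies in $z_{k+1}\subsetneq U$, and the exit is again unchanged.
\item If $i\in\{k,k+1\}$, then $z_{k-1}$ is a proper subset of $U$ and $z_{k+1}$ is not. The new exit index is therefore also $k$ or $k+1$, and both exits lie in the square $(z_{k-1};a,b)$. The set and the element forming the new exit both lie in $U$. Since the square test did not reject $U$, the estimate of the new exit is contained in $U$.
\end{enumerate}
In each case the new ordering is good. Adjacent swaps connect all orderings, which proves the claim.

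Finally, let $A\to c$ be an implication with $A\subseteq U$. Choose an ordering that begins with $A$ in increasing order, and let $i$ be its exit index. If $i>|A|$, then $c\in\cl(A)=z_{|A|}\subseteq U$. Otherwise the clause test passes through the known sets $z_0,\dots,z_{i-1}$ and stops at the exit, whose estimate is $U$. Since $U$ was not rejected, $c\in U$.
\end{proof}

The claim in this proof is a simple instance of boundary connectivity (see \cite{Tim}), applied to the cube of subsets of $U$.

We finish stage $s$ as follows. Every unrejected candidate becomes known, and the pairs having it as their estimate receive a pointer to it. Every pair whose estimate was rejected adds one witness to that estimate.

\begin{ex}
Take the implications $1\to2$ and $23\to4$. In stage $2$, the clause test rejects $V(2,3)=23$, which grows to $234$. In stage $3$, no clause test stops at $(12,3)$. However, this pair shares the square $(2;1,3)$ with $(2,3)$, so its estimate $123$ is rejected with witness $4$.
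\end{ex}

\begin{thm}\label{thmhorn}
The models of a Horn formula with $m$ clauses and $n$ variables can be listed in order of nondecreasing size, with preprocessing $O(n^2(m+n))$ and worst-case delay $O(n^4)$.
\end{thm}
\begin{proof}
We first check that stage $s$ preserves the invariants. By Proposition~\ref{prophorn}, every new known set is closed. Conversely, let $z$ be closed of size $s$, so that $x_0\subsetneq z$. Choose a maximal closed $x\subsetneq z$ and an element $e\in z\setminus x$. Then $\cl(x\cup\{e\})=z$, and (I2) forces $V(x,e)=z$. So $z$ is a candidate, and it is not rejected. This gives (I1).

An unrejected candidate $V(x,e)$ is closed, and so equals $\cl(x\cup\{e\})$. A rejected one gains an element of its closure and reaches size $s+1$. The pairs of new known sets start with estimates of size $s+1$, and all other estimates are unchanged. This gives (I2).

We create the pairs of a new known set at the beginning of the next stage. Consider a stage that begins with $N$ known sets. Creating pairs, grouping equal candidates in a trie, and updating estimates take time $O(n^2N)$. There are at most $n^2N$ squares, each tested in time $O(n)$. The clause tests take time $O(nm)$. The stage therefore costs $O(n^3N+nm)$.

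Let batch $0$ consist of $x_0$, which forward chaining finds in time $O(n^2m)$, and let each stage be one further batch. There are at most $n$ stages, so batch $a+1$ ends by time $O(n^2m+n^4N_a)$. Apply Lemma~\ref{lemqueue}, recalling that negative clauses cost one extra element and $n$ extra implications.
\end{proof}

\section{Counting assignments by signature}\label{secsig}

In Section~\ref{sectotal} we knew the generators and computed the hit counts. For SLP the generators are the unknown signatures, while the hit counts are easy. We therefore use Proposition~\ref{proprec} in the opposite direction.

Fix a CNF formula with clauses $C_1,\dots,C_m$ and $n$ variables. Let $\sigma(a)\subseteq[m]$ be the signature of $a\in\{0,1\}^n$, and let $K$ be the number of distinct signatures.

\begin{defn}
Let $F_i$ be the set of assignments falsifying $C_i$. Let $\mathcal Q$ be the family of nonempty intersections of sets $F_i$, including the whole cube $\{0,1\}^n$.
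\end{defn}

Each member of $\mathcal Q$ is a subcube, which we store as a word in $\{0,1,*\}^n$. We first show that $\mathcal Q$ is not much larger than the output. Capelli and Strozecki obtain the same exponent when bounding the number of models of a DNF formula from below \cite{CS}. We need more, namely assignments that the subcubes tell apart.

\begin{lem}\label{lemtrie}
Let $\theta=\log_32$. From any $\ell\ge1$ distinct members of $\mathcal Q$, one can compute in time $O(n\ell)$ at least $\ell^\theta$ assignments with distinct signatures. In particular, $|\mathcal Q|\le K^{\log_23}$.
\end{lem}
\begin{proof}
Put the $\ell$ words in a trie and count the leaves below each node. At every node with three children, discard a child with the smallest count.

The function $(1-2t)^\theta+t^\theta$ is concave on $[0,1/3]$ and equals $1$ at both endpoints. By scaling, whenever $p\ge q\ge r\ge0$ we have
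\[
p^\theta+q^\theta\ge(p+2q)^\theta\ge(p+q+r)^\theta.
\]
Induction on height now shows that at least $\ell^\theta$ leaves survive.

Relabel each surviving $*$-edge with a bit, choosing it to differ from the label of its surviving sibling if it has one. Each surviving word $Q$ becomes an assignment $a_Q\in Q$. Take distinct survivors $Q$ and $Q'$, and consider the first coordinate where their words differ. At least one of them, say $Q$, has a bit there, and $a_{Q'}$ has the opposite bit. So $a_{Q'}\notin Q$. Since $Q$ is an intersection of sets $F_i$, one of these sets contains $a_Q$ but not $a_{Q'}$. Hence $\sigma(a_Q)\ne\sigma(a_{Q'})$.
\end{proof}

Now apply the definitions of Sections~\ref{secdef} and~\ref{sectotal} to the ground set $[m]$, with one generator $\sigma(a)$ of weight $1$ for each assignment $a$. This list is never written down. For $Q\in\mathcal Q$, put
\[
x_Q=\bigcup_{a\in Q}\sigma(a)=\{i:Q\not\subseteq F_i\}.
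\]

\begin{prop}\label{propsig}
Every signature is $x_Q$ for exactly one $Q\in\mathcal Q$. For every $Q\in\mathcal Q$, the number of assignments with signature $x_Q$ is $P_m(x_Q)$. Moreover, $P_0(x_Q)=|Q|$, and
\[
P_i(x_Q)=
\begin{cases}
P_{i-1}(x_Q)-P_{i-1}(x_{Q\cap F_i})&\text{if $Q\cap F_i\ne\emptyset$ and $i$ is clean for $x_Q$,}\\
P_{i-1}(x_Q)&\text{otherwise.}
\end{cases}
\]
Whenever $Q\cap F_i\neq\emptyset$, we have $x_Q\dn_i=x_{Q\cap F_i}$.
\end{prop}
\begin{proof}
We have $\sigma(a)\subseteq x_Q$ exactly when $a$ lies in every $F_i$ containing $Q$, that is, when $a\in Q$. Thus $Q\mapsto x_Q$ is injective, and $P_0(x_Q)=|Q|$. Given $a$, the intersection $Q$ of the sets $F_i$ containing $a$ satisfies $x_Q=\sigma(a)$. The statement about $P_m$ is its definition.

The hits in $x_Q$ that omit $i$ come from the assignments in $Q\cap F_i$. If this set is nonempty, then $x_Q\dn_i=x_{Q\cap F_i}$. If it is empty, then $x_Q\dn_i$ has no hits, and $P_i(x_Q\dn_i)=0$. In either case $i\notin x_Q\dn_i$, so $P_i(x_Q\dn_i)=P_{i-1}(x_Q\dn_i)$. The recurrence now follows from Proposition~\ref{proprec}.
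\end{proof}

\begin{ex}
For $(v_1)\wedge(\bar v_1\vee v_2)\wedge(\bar v_2)$, the family $\mathcal Q$ consists of ${*}{*}$, $0{*}$, $10$, ${*}1$, and $01$. The whole cube has $x_Q=123$, and its values $P_0,\dots,P_3$ are $4,2,1,0$. So $123$ is not a signature, and the formula is unsatisfiable.
\end{ex}

\begin{thm}\label{thmsig}
The signatures of any CNF formula can be listed so that, for every $t\le K$, the first $t$ appear in time $O(mn\,t^{\log_23})$. The algorithm halts in time $O(mnK^{\log_23})$, having also computed the number of assignments with each signature.
\end{thm}
\begin{proof}
Generate $\mathcal Q$ by breadth-first search from the whole cube. To process $Q$, intersect it with each $F_i$, and look up or insert each nonempty result in a trie. This takes time $O(mn)$. It also gives the set $x_Q$, the numbers $|x_Q\cap[i]|$, and pointers to the sets $Q\cap F_i$.

When the search ends, evaluate the recurrence of Proposition~\ref{propsig}. This takes at most $m|\mathcal Q|$ subtractions of $(n+1)$-bit integers, each done in time $O(n)$. The signatures are the sets $x_Q$ with $P_m(x_Q)>0$.

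To produce signatures early, pause the search whenever the number of discovered subcubes reaches a power $3^k$. Apply Lemma~\ref{lemtrie}, compute the signatures of the resulting assignments, and print those not printed before. A second trie detects repeats. By the end of this pause we have spent time $O(mn3^k)$ and printed at least $2^k$ signatures. The remaining signatures are printed after the recurrence is evaluated. The total time is $O(mn|\mathcal Q|)$, which Lemma~\ref{lemtrie} bounds as required.

Given $t\le K$, let $k=\lceil\log_2t\rceil$. If $|\mathcal Q|\ge3^k$, then $t$ signatures have appeared by the end of pause $k$. Otherwise the entire algorithm ends in time $O(mn3^k)$. Since $3^k\le3t^{\log_23}$, the theorem follows.
\end{proof}

\section{Conclusion}\label{secconc}

We have shown that a closure system on $[n]$ can be listed with delay polynomial in $n$, whether it is given by generators or by implications. Two questions remain open. Can either delay be achieved in polynomial space? The depth-first method of \cite{Kus} relies on a bound on the pattern length, and we have no such bound. And does SLP have polynomial delay? Our method cannot give this directly, since the $2n$ unit clauses have $K=2^n$ and $|\mathcal Q|=3^n$.

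We end with an extension. Mary and Strozecki study the closure of $m$ vectors in $\{0,1\}^n$ under any fixed set of Boolean operations applied coordinatewise, and prove that it can always be listed with polynomial delay \cite{MS}. Theorem~\ref{thmdelay} removes the dependence on $m$ from their entire classification.

\begin{thm}
For every fixed finite set of Boolean operations, the closure of given vectors $s^1,\dots,s^m\in\{0,1\}^n$ can be listed with strong polynomial delay.
\end{thm}
\begin{proof}
We use the reduction of Post's lattice in \cite[Section 3]{MS}. It adds constant vectors or complements to the input, or complements all vectors, and so it preserves strong polynomial delay. It leaves the following clones: the clone of projections; the affine clones generated by $x+y$ and by $x+y+z$; clones containing a near-unanimity operation; the clone generated by $\wedge$; and the clones $S_{10}$ and $S_{12}$.

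The first three kinds are handled as in \cite{MS}. Projections give only the input, and affine closures are listed from a basis. Suppose the clone has a near-unanimity operation of arity $k+1$. By the Baker--Pixley theorem \cite{BP}, a vector lies in the closure exactly when each of its projections to at most $k$ coordinates lies in the closure of the projected input. These small closures can be precomputed. The same criterion tests prefixes, so backtracking has delay $O(n^{k+1})$.

Closure under $\wedge$ is ULP after complementation, omitting the empty union unless it is a generator. We reduce the last two clones to this case.

The clone $S_{12}$ consists of the functions $f$ with $f(1,\dots,1)=1$ and $f\le x_a$ for some argument $x_a$. The clone $S_{10}$ consists of the monotone ones among them. Both contain $\wedge$. Write $s=(s^1,\dots,s^m)$ and $c_i=(s^1_i,\dots,s^m_i)$. For each $i$ with $c_i\ne(1,\dots,1)$, let $h_i(c)$ be the indicator of $c\ne c_i$ in the case of $S_{12}$, and of $c\not\le c_i$ in the case of $S_{10}$. Each function $x_a\wedge h_i$ belongs to the clone. Hence the closure contains the set $H$ of all vectors $s^a$ and $s^a\wedge h_i(s)$, and all conjunctions of them.

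Conversely, let $v=f(s)$, where $f$ is in the clone and $f\le x_a$. If $v_i=0$, then $f(c_i)=0$, so $h_i$ is defined and $f\le h_i$. Also, $h_i(s)$ vanishes in coordinate $i$. Therefore
\[
v=s^a\wedge\bigwedge_{i:\,v_i=0}\bigl(s^a\wedge h_i(s)\bigr).
\]
So the closure equals the closure of $H$ under $\wedge$. The set $H$ has at most $m(n+1)$ members and is computable in polynomial time, and Theorem~\ref{thmdelay} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} R.~Agrawal and R.~Srikant. Fast algorithms for mining association rules in large databases. In \emph{Proc.\ VLDB}, 1994.

\bibitem{BP} K.~A. Baker and A.~F. Pixley. Polynomial interpolation and the Chinese remainder theorem for algebraic systems. \emph{Math.\ Z.}, 143, 1975.

\bibitem{BB} K.~B\'erczi, E.~Boros, O.~\v{C}epek, K.~Elbassioni, P.~Ku\v{c}era, and K.~Makino. Generating clause sequences of a CNF formula. \emph{Theoret.\ Comput.\ Sci.}, 856:68--74, 2021. arXiv:2002.06727.

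\bibitem{BH} A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, M.~Koivisto, J.~Nederlof, and P.~Parviainen. Fast zeta transforms for lattices with few irreducibles. \emph{ACM Trans.\ Algorithms}, 12(1), 2016.

\bibitem{CSinc} F.~Capelli and Y.~Strozecki. Incremental delay enumeration: space and time. \emph{Discrete Appl.\ Math.}, 268, 2019.

\bibitem{CS} F.~Capelli and Y.~Strozecki. Enumerating models of DNF faster: breaking the dependency on the formula size. arXiv:1810.04006.

\bibitem{ChH} D.~Chakrabarty and Z.~Huang. Recognizing coverage functions. \emph{SIAM J.\ Discrete Math.}, 29, 2015.

\bibitem{CDOV} N.~Creignou, O.~Defrain, F.~Olive, and S.~Vilmin. On the enumeration of signatures of XOR-CNF's. In \emph{Proc.\ WADS}, 2025. arXiv:2402.18537.

\bibitem{CH} N.~Creignou and J.-J. H\'ebrard. On generating all solutions of generalized satisfiability problems. \emph{RAIRO Theor.\ Inform.\ Appl.}, 31, 1997.

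\bibitem{COS} N.~Creignou, F.~Olive, and J.~Schmidt. Enumerating all solutions of a Boolean CSP by non-decreasing weight. In \emph{Proc.\ SAT}, 2011.

\bibitem{DJM} O.~Defrain, C.~Jazeron, and K.~Makino. A note on the intractability of enumerating the maximal satisfiable subformulas of a Horn expression. arXiv:2611.14471, 2026.

\bibitem{FH} M.~Farach-Colton and Y.~Huang. A linear delay algorithm for building concept lattices. In \emph{Proc.\ CPM}, 2008.

\bibitem{Kus} W.~Kuszmaul. Fast algorithms for finding pattern avoiders and counting pattern occurrences in permutations. \emph{Math.\ Comp.}, 87, 2018. arXiv:1509.08216.

\bibitem{MS} A.~Mary and Y.~Strozecki. Efficient enumeration of solutions produced by closure operations. \emph{Discrete Math.\ Theor.\ Comput.\ Sci.}, 21(3), \#22, 2019. arXiv:1712.03714.

\bibitem{NR} L.~Nourine and O.~Raynaud. A fast algorithm for building lattices. \emph{Inform.\ Process.\ Lett.}, 71, 1999.

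\bibitem{Tim} \'A.~Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc.\ Amer.\ Math.\ Soc.}, 141, 2013.

\bibitem{TC} J.~A. Todd and H.~S.~M. Coxeter. A practical method for enumerating cosets of a finite abstract group. \emph{Proc.\ Edinburgh Math.\ Soc.}, 5, 1936.
\end{thebibliography}
\end{document}
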